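\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{repthm}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ }{\par\medskip}

\newcommand{\op}{\mathrm{op}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
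\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cZ}{\mathscr{Z}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Morita and derived self-duality of crossed simplicial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Warg has shown that a crossed simplicial group, or its Dold--Kan normalization, is self-dual exactly when the underlying simplicial set has dimension one.
We prove that dimension one is already forced by an arbitrary equivalence between the categories of left and right modules, over any nonzero rings.
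For derived categories the corresponding statement is false.
A degreewise finite simplicial abelian group is never Morita self-dual, but it is derived self-dual over \(\bC\) if and only if it is not constant.
In that case its derived category depends only on the number of vertices and is described by a Fra\"iss\'e limit of stable \(\infty\)-categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Connes' cyclic category is isomorphic to its opposite \cite{Con83,Elm93}, so cyclic and cocyclic modules form equivalent categories.
For the simplex category, the Dold--Kan correspondence leads instead to chain complexes on one side and cochain complexes on the other.
Both categories are crossed simplicial groups in the sense of Krasauskas \cite{Kra87} and Fiedorowicz and Loday \cite{FL91}.
Further self-dual examples are the planar groups studied by Dyckerhoff and Kapranov \cite{DK15}.

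Modules over such categories are usually understood by normalization.
Dwyer and Kan \cite{DK85} and Getzler \cite{Get26} treat the cyclic and paracyclic cases, while Kaya and Kaygun \cite{KK24} give a model categorical correspondence for crossed simplicial groups.
Dalezios and \v{S}\v{t}ov\'i\v{c}ek \cite{DS24} and Li \cite{Li26} work with the standard modules of Reedy categories.

The closest earlier work is that of Warg \cite{War26}.
He replaces each linearized crossed simplicial group \(k[\Delta G]\) by a Morita equivalent category \(\mathcal N(\Delta G)\), and proves that \(\Delta G\) and \(\mathcal N(\Delta G)\) are self-dual precisely when the simplicial set \(G\) has dimension one.
His argument for \(\mathcal N(\Delta G)\) uses that a self-duality permutes its objects, which are distinguished projective modules.
An equivalence of module categories has no reason to do so.
In this article we ask when the module category itself, or its derived category, is self-dual.

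\subsection{Main results}
Rings are unital and nonzero, but need not be commutative.
For a small category \(\cC\) and a ring \(R\) we put \(\Mod(\cC;R)=\Fun(\cC^\op,R\Mod)\) and write \(\D(\cC;R)\) for its unbounded derived category.
Our first result extends Warg's classification to all equivalences of module categories.

\begin{repthm}{thm:morita}
Let \(\Delta G\) and \(\Delta H\) be crossed simplicial groups and let \(R,S\) be rings.
If \(\Mod(\Delta G;R)\) and \(\Mod(\Delta H^\op;S)\) are equivalent as ordinary categories, then \(\dim G=\dim H=1\).
In particular, the following are equivalent.
\begin{enumerate}
\item \(\Delta G^\op\simeq\Delta G\).
\item \(\Mod(\Delta G;R)\simeq\Mod(\Delta G^\op;R)\) for some ring \(R\).
\item \(\Mod(\Delta G;R)\simeq\Mod(\Delta G^\op;R)\) for every ring \(R\).
\item \(\dim G=1\).
\end{enumerate}
\end{repthm}

It is natural to expect that derived self-duality could be added to this list.
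This is true when \(\dim G\) is finite (Remark~\ref{rem:finite}), but false in general.
For a degreewise finite simplicial abelian group \(G\), let \(k_G\subseteq\bC\) be the subring generated by the numbers \(1/|G_n|\) and the values of the characters of all \(G_n\).

\begin{repthm}{thm:derived}
Let \(G\) be a degreewise finite simplicial abelian group and \(R\) a \(k_G\)-algebra.
Then \(\D(\Delta G;R)\simeq\D(\Delta G^\op;R)\) if and only if \(G\) is not constant.
Moreover, there is a stable \(\infty\)-category \(\cU\), independent of \(G\) and \(R\), such that for nonconstant \(G\) both sides are equivalent to \(\Fun^{\mathrm{ex}}(\cU,\D(R))^{|G_0|}\).
\end{repthm}

For example, the nerve of \(\bZ/2\) is a simplicial group of infinite dimension which is derived self-dual over every ring containing \(1/2\).
Over \(\bC\) it is derived equivalent to every \(K(A,n)\) with \(A\neq0\) finite abelian and \(n\geq1\).
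The finiteness hypothesis cannot be dropped (Remark~\ref{rem:infinite}).
We do not settle derived self-duality for all groups of infinite dimension; the symmetric crossed simplicial group, for instance, remains open.

The proof of Theorem~\ref{thm:derived} has two parts.
\begin{itemize}
\item In Section~\ref{sec:generic} we characterize \(\cU\) by an extension property which is invariant under passage to the opposite category. Uniqueness follows by the back-and-forth method of Fra\"iss\'e \cite{Fra54}; see \cite{Kub07} for its categorical form and \cite{HS22} for a linear analog.
\item In Section~\ref{sec:abelian} we verify the extension property for the category of characters of \(G\). We work over the sphere spectrum, so the resulting equivalences hold in every stable homotopy theory, as in the work of Groth and \v{S}\v{t}ov\'i\v{c}ek \cite{GS14}.
\end{itemize}

\section{Preliminaries}

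\subsection{Crossed simplicial groups}
A crossed simplicial group is a category \(\Delta G\) containing \(\Delta\) as a wide subcategory, in which each morphism \(m\to n\) is uniquely of the form \(\phi\circ g\) with \(\phi\in\Delta(m,n)\) and \(g\) an automorphism of \(m\).
Let \(\omega_n\in\Delta(n,0)\) be the unique map and let \(G\) be the simplicial set \(\Delta G(-,0)\).
We identify automorphisms of \(n\) with \(n\)-simplices by \(g\mapsto\omega_n g\).
The dimension of \(G\) is the supremum of the degrees \(n\) in which the set \(G_n^\nd\) of nondegenerate simplices is nonempty.
A simplicial group \(G\) yields a crossed simplicial group through the rule \(g\circ\phi=\phi\circ\phi^*(g)\).

We use the following two results without proof.

\begin{theorem}[{\cite[Theorem~3.6]{FL91}}]\label{thm:FL}
For every crossed simplicial group \(\Delta G\) there is a full morphism \(\Delta G\to\Delta H\) whose kernel \(K\) is a simplicial group, such that \(|H_n|\) is one of the functions \(1\), \(2\), \(n+1\), \(2(n+1)\), \((n+1)!\), \(2(n+1)!\), \(2^{n+1}(n+1)!\).
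\end{theorem}

\begin{theorem}[{\cite[Theorem~5.20]{War26}}]\label{thm:warg}
If \(\dim G=1\), then \(\Delta G^\op\simeq\Delta G\).
\end{theorem}

The next proof adapts Warg's treatment of dimension one.

\begin{proposition}\label{prop:trichotomy}
A simplicial group has dimension \(0\) or \(\infty\).
A crossed simplicial group has dimension \(0\), \(1\) or \(\infty\).
\end{proposition}

\begin{proof}
Let \(K\) be a simplicial group and \(x\in K_d^\nd\) with \(d\geq1\).
Cover \([td]\) by \(t\) consecutive copies of \([d]\), let \(\rho_1,\dots,\rho_t\) be the monotone retractions onto them, and put \(z=\rho_1^*(x)\cdots\rho_t^*(x)\).
The restriction of \(z\) to each copy has the form \(cxc'\) with \(c,c'\) degeneracies of vertices, so it is nondegenerate.
Any two consecutive vertices lie in a common copy.
Hence \(z\) is nondegenerate and \(\dim K=\infty\).

Now let \(\dim G\) be finite and take \(K\) and \(H\) from Theorem~\ref{thm:FL}.
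Both have finite dimension, so \(K\) is constant.
The Eilenberg--Zilber decomposition gives \(|H_n|=\sum_r|H_r^\nd|\binom nr\), a polynomial in \(n\) of degree \(\dim H\).
Thus \(\dim H\leq1\).
Since \(K\) is constant, the fibers of \(G\to H\) are the orbits of \(K_0\), which acts on \(G=\Delta G(-,0)\) by simplicial automorphisms.
A degenerate simplex of \(H\) has a degenerate lift, so all its lifts are degenerate.
It follows that \(\dim G\leq1\).
\end{proof}

\subsection{Normalized projectives}
Let \(h_n=R[\Delta G(-,n)]\).
We denote by \(\cP(\Delta G;R)\) the category of \emph{tiny} modules, that is, retracts of finite sums of the \(h_n\).
These are the compact projective objects of \(\Mod(\Delta G;R)\).
The homotopy category \(\Perf(\Delta G;R)\) of bounded complexes of tiny modules is the category of compact objects in \(\D(\Delta G;R)\) \cite{Kel94}.
For \(\Delta G^\op\) the corresponding categories are
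\begin{equation}\label{eq:dual}
\cP(\Delta G;R^\op)^\op\quad\text{and}\quad\Perf(\Delta G;R^\op)^\op .
\end{equation}

Put \(P_n=h_n/\sum_{i<n}\delta_ih_{n-1}\), and let \(\partial\colon P_n\to P_{n+1}\) be induced by \(\delta_{n+1}\).
The module \(P_n\) is isomorphic to the image of the Dold--Puppe projector \((1-\delta_0\sigma_0)\cdots(1-\delta_{n-1}\sigma_{n-1})\) on \(h_n\).
The complex \(\Hom(P_\bullet,M)\) is the normalized chain complex of the simplicial module underlying \(M\), and each tiny module is a retract of a finite sum of the \(P_n\).
See \cite{DP61} and \cite[Section~4]{War26}; the statements pass from \(\bZ\) to \(R\) by extension of scalars.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item \(P_n(m)=0\), and hence \(\Hom(P_m,P_n)=0\), for \(n>m+1\).
\item \(\Hom(P_m,P_0)\) is free on \(G_m^\nd\).
\item The sequence \(0\to P_0\to P_1\to P_2\to\cdots\) is exact.
\end{enumerate}
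\end{lemma}

\begin{proof}
A basis of \(P_n(m)\) consists of the \(\phi g\) for which \(\phi\) has image \([n]\) or \([n-1]\).
This gives (1).
The map \(\partial\) kills the basis elements of the second kind and sends those of the first kind bijectively to those of the second kind in \(P_{n+1}(m)\), which gives (3).
For (2), note that \(P_0=R[G]\).
\end{proof}

Parts (1) and (2) are special cases of Warg's rank formula \cite[Theorem~5.10]{War26}.

\subsection{Stable categories}
By a stable category we mean a stable \(\infty\)-category \cite{HA}.
We write \(\map\) for mapping spectra, \(\bS\) for the sphere spectrum and \(\bS[Q]=\Sigma^\infty_+Q\).
Limits and colimits of spaces and spectra are homotopy limits and colimits.
In a stable category, finite limits commute with finite colimits.
A set of objects \emph{generates} the smallest full stable subcategory containing it.

For a small category \(\cC\), let \(\St(\cC)\) be generated by the presheaves of spectra \(h_x=\bS[\cC(-,x)]\).
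It is the free stable category on \(\cC\): for every stable \(\cD\),
\begin{equation}\label{eq:universal}
\Fun(\cC,\cD)\simeq\Fun^{\mathrm{ex}}(\St(\cC),\cD),\qquad
\Fun(\cC^\op,\cD)\simeq\Fun^{\mathrm{ex}}(\St(\cC)^\op,\cD).
\end{equation}

\begin{lemma}\label{lem:presentation}
Suppose \(\cC\) has a terminal object \(*\).
Up to shift, every object of \(\St(\cC)\) is of the form \(\cofib(\colim_{j\in J_0}h_{y_j}\to h_*)\) for a finite poset \(J_0\) and a functor \(y\colon J_0\to\cC\).
\end{lemma}

\begin{proof}
Call a presheaf of spaces finite if it is built from representables by finite colimits.
The terminal presheaf is finite.
By compactness, a map \(\Sigma^\infty Q\to\Sigma^\infty Q'\) of suspension spectra of pointed finite presheaves comes from a map \(\Sigma^rQ\to\Sigma^rQ'\).
So the shifts of these suspension spectra are closed under cofibers and exhaust \(\St(\cC)\).
Moreover, \(\Sigma^\infty Q[1]\simeq\cofib(\bS[Q]\to h_*)\).
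It remains to write \(Q\) as a colimit of representables over a finite poset.

In the contravariant model structure on simplicial sets over \(\cC\), an object \(K\to\cC\) models the colimit of the corresponding diagram of representables.
If \(K\) and \(K'\) are finite, a map between their presheaves is represented by a map from \(K\) to a simplicial set obtained from \(K'\) by filling finitely many right horns.
Taking double mapping cylinders, we see that the presheaves with a finite model are closed under pushouts.
Hence \(Q\) has a finite model \(K\), and \(K\) receives a cofinal map from a finite poset by \cite[Variant~4.2.3.16]{HTT}.
\end{proof}

Let \(\square_\nu\) be the poset of nonempty subsets of \(\{1,\dots,\nu\}\), and let \(\Mon(T,U)\) be the set of weakly increasing maps between finite linear orders.
Part (2) below is a form of the excision property familiar from Goodwillie's calculus \cite{Goo92}.

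\begin{lemma}\label{lem:cubes}
\begin{enumerate}
\item Let \(U\) be an upward closed subset of a finite poset \(P\), with \(P\) and \(P\setminus U\) contractible. The functor which is constant at \(\bS\) on \(U\) and zero elsewhere has limit zero.
\item \(\lim_{I\in\square_\nu}\bS[\Mon(T,I)]\) is \(\bS\) if \(T=\varnothing\), and zero if \(0<|T|<\nu\).
\item \(\colim_{I\in\square_\nu^\op}\Mon(I,U)\) is contractible if \(0<|U|\leq\nu\).
\item \(\lim_{I\in\square_\nu}\colim_{I'\in\square_{\nu'}^\op}\bS[\Mon(I',I)]\) is \(\bS\) if \(\nu\leq\nu'\), and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
The limit in (1) is the fiber of the restriction \(\bS^{|P|}\to\bS^{|P\setminus U|}\).
In (2) the functor splits into one summand for each monotone map \(T\to\{1,\dots,\nu\}\), supported on the sets containing its image.
If the image is nonempty and proper, the remaining sets form a cone on any point outside the image, so (1) applies.

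For (3) let \(U=\{1,\dots,q\}\).
The colimit is the simplicial complex \(\Sigma(\nu,q)\) of graphs of partial monotone maps, which is a simplex if \(q=1\).
For \(u\geq2\) the link of the vertex \((1,u)\) is \(\Sigma(\nu-1,q-u+1)\), which is contractible by induction.
Deleting these pairwise nonadjacent vertices leaves a cone with apex \((1,1)\).
Finally, (4) follows from (3) if \(\nu\leq\nu'\), and otherwise from (2) after exchanging limit and colimit.
\end{proof}

\section{Morita self-duality}

\subsection{Null sequences}
We compare two ways in which a sequence of objects can tend to infinity.

\begin{definition}
A sequence \((X_m)\) in an additive category is \emph{right null} if for each object \(Y\) we have \(\Hom(Y,X_m)=0\) for almost all \(m\).
It is \emph{left null} if it is right null in the opposite category.
In a triangulated category we use the same terms, with \(\Hom\) replaced by the graded group \(\Hom^*\).
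\end{definition}

By Lemma~\ref{lem:P}, the sequence \((P_m)\) is right null in \(\cP(\Delta G;R)\), and it can be left null only if \(\dim G\) is finite.

\begin{lemma}\label{lem:null}
Suppose an additive category contains a left null sequence \((Q_n)\) such that each object is a retract of a finite sum of the \(Q_n\).
Then every right null sequence \((X_m)\) is left null.
\end{lemma}

\begin{proof}
Given \(Y\), choose \(N\) with \(\Hom(Q_n,Y)=0\) for \(n>N\).
For almost all \(m\) we have \(\Hom(Q_n,X_m)=0\) for all \(n\leq N\).
For such \(m\) write \(\id_{X_m}=\sum_ia_ib_i\) with \(a_i\colon Q_{n_i}\to X_m\), and let \(f\colon X_m\to Y\).
Then \(a_i=0\) if \(n_i\leq N\), and \(fa_i=0\) if \(n_i>N\).
Hence \(f=0\).
\end{proof}

\begin{lemma}\label{lem:truncations}
\(\Perf(\Delta G;R)\) contains a right null sequence which is not left null.
\end{lemma}

\begin{proof}
Consider the complexes \(P_{\leq m}=(P_0\to\dots\to P_m)\).
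By Lemma~\ref{lem:P}, \(P_{\leq m}(j)\) is acyclic for \(m>j\), so the sequence is right null.
On the other hand, \(\Hom(P_{\leq m},P_0)\) is the normalized complex of \(R[G]\) cut off above degree \(m\).
For \(m\geq1\) its zeroth homology is \(R[\pi_0G]\neq0\).
\end{proof}

\begin{lemma}\label{lem:dimzero}
If \(\dim G=0\), then every left null sequence in \(\Perf(\Delta G;R)\) is right null.
\end{lemma}

\begin{proof}
Composition with \(\omega_n\) maps the simplicial set \(\Delta G(-,n)\) to the discrete simplicial set \(G_0\).
The fiber over the identity is \(\Delta^n\), and automorphisms of \(n\) carry it to each of the other fibers.
Hence \(\Hom(P_m,P_n)=0\) for \(m>n\).
Furthermore, \(h_n\) has homology \(R[G_0]\) in degree zero, on which cosimplicial operators act as the identity.
So the normalized complex of \(P_{n+1}\) is acyclic, which says that \(\partial^*\) is bijective in
\[
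\End(P_n)\xrightarrow{\ \partial_*\ }\Hom(P_n,P_{n+1})\xleftarrow{\ \partial^*\ }\End(P_{n+1}).
\]
The map \(\partial_*\) is bijective by Lemma~\ref{lem:P}.
It follows that \(\Mod(\Delta G;R)\) is the category of nonnegative chain complexes of modules over \(\Gamma=\End(P_0)\).
In these terms
\[
\Hom(P_j,M)=M_j,\qquad\Hom(M,P_{j+1})=\Hom_\Gamma(M_j,\Gamma).
\]
If \(X\) is perfect, then \(X_j\) is a bounded complex of finitely generated projective \(\Gamma\)-modules, and so is acyclic whenever its dual is.
Thus \(\Hom^*(X,P_{j+1})=0\) implies \(\Hom^*(P_j,X)=0\).
\end{proof}

\subsection{Classification}

\begin{proposition}\label{prop:derivedzero}
If \(\D(\Delta G;R)\) and \(\D(\Delta H^\op;S)\) are equivalent as triangulated categories, then neither \(G\) nor \(H\) has dimension zero.
\end{proposition}

\begin{proof}
On compact objects we obtain \(\Perf(\Delta G;R)\simeq\Perf(\Delta H;S^\op)^\op\).
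By Lemma~\ref{lem:truncations} for \(H\), the category \(\Perf(\Delta G;R)\) contains a left null sequence which is not right null.
So \(\dim G\neq0\) by Lemma~\ref{lem:dimzero}.
The situation is symmetric in \(G\) and \(H\).
\end{proof}

\begin{theorem}[Morita self-duality]\label{thm:morita}
If \(\Mod(\Delta G;R)\simeq\Mod(\Delta H^\op;S)\) as ordinary categories, then \(\dim G=\dim H=1\).
In particular, the following are equivalent.
\begin{enumerate}
\item \(\Delta G^\op\simeq\Delta G\).
\item \(\Mod(\Delta G;R)\simeq\Mod(\Delta G^\op;R)\) for some ring \(R\).
\item \(\Mod(\Delta G;R)\simeq\Mod(\Delta G^\op;R)\) for every ring \(R\).
\item \(\dim G=1\).
\end{enumerate}
\end{theorem}

\begin{proof}
An equivalence of abelian categories is additive and preserves compact projective objects.
By \eqref{eq:dual} it gives \(\cP(\Delta G;R)\simeq\cP(\Delta H;S^\op)^\op\).
The normalized projectives of \(\Delta H\) therefore provide a sequence \((Q_n)\) in \(\cP(\Delta G;R)\) as in Lemma~\ref{lem:null}.
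Hence \((P_m)\) is left null and \(\dim G\) is finite.
Propositions~\ref{prop:trichotomy} and~\ref{prop:derivedzero} leave only \(\dim G=1\), and by symmetry \(\dim H=1\).
This proves \((2)\Rightarrow(4)\).
The implication \((4)\Rightarrow(1)\) is Theorem~\ref{thm:warg}, and \((1)\Rightarrow(3)\Rightarrow(2)\) are clear.
\end{proof}

\begin{remark}\label{rem:finite}
If \(\dim G\) is finite, then Propositions~\ref{prop:trichotomy} and~\ref{prop:derivedzero} show that the four conditions are also equivalent to \(\D(\Delta G;R)\simeq\D(\Delta G^\op;R)\).
\end{remark}

\section{Generic stable categories}\label{sec:generic}

\subsection{The extension property}

\begin{definition}
An object \(E\) of a stable category is \emph{exceptional} if the unit \(\bS\to\map(E,E)\) is an equivalence.
A sequence \(E_1,E_2,\dots\) of such objects is exceptional if \(\map(E_i,E_j)=0\) for \(i<j\).
A stable category is \emph{directed} if its mapping spectra are finite and it is generated by an exceptional sequence.
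It is \emph{finite directed} if this sequence can be chosen finite.
\end{definition}

The following lemma is Bondal's mutation argument \cite{Bon90}.

\begin{lemma}\label{lem:mutation}
Let \(\cA\) be a finite directed full stable subcategory of a directed category \(\cT\).
\begin{enumerate}
\item The inclusion of \(\cA\) has both adjoints.
\item Let \(E\to W\to E'\) be a cofiber sequence with \(W\in\cA\) and \(\map(\cA,E)=0=\map(E',\cA)\). Then \(E\) is exceptional if and only if \(E'\) is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(E_1,\dots,E_r\) be an exceptional sequence generating \(\cA\).
Replace an object \(B\) by the cofiber of \(\map(E_i,B)\otimes E_i\to B\), successively for \(i=1,\dots,r\).
The result receives no maps from \(\cA\) and differs from \(B\) by an object of \(\cA\).
This gives the right adjoint, and the left adjoint is dual.
In (2), the connecting map induces equivalences \(\map(E',E')\to\map(E',E[1])\leftarrow\map(E[1],E[1])\) which match the identities.
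\end{proof}

\begin{definition}
Let \(\cA\subseteq\cT\) be a full stable subcategory.
A morphism \(E\to W\) is a \emph{clone of \(W\) over \(\cA\)} if \(E\) is exceptional, \(\map(\cA,E)=0\), and \(\map(W,A)\to\map(E,A)\) is an equivalence for all \(A\in\cA\).
A directed category is \emph{generic} if for every finitely generated \(\cA\), every \(W\in\cA\) has a clone over \(\cA\).
\end{definition}

A clone over \(\cA\) is also a clone over every smaller subcategory.
It is therefore enough to test the condition on an exhausting chain of subcategories.

\begin{proposition}\label{prop:opposite}
If \(\cT\) is generic, then so is \(\cT^\op\).
\end{proposition}

\begin{proof}
Let \(E_1,E_2,\dots\) be a generating exceptional sequence, let \(\cA_j\) be generated by its first \(j\) terms, and let \(L_j\) be left adjoint to the inclusion of \(\cA_j\).
By Lemma~\ref{lem:mutation}, the objects \(\cofib(E_j\to L_{j-1}E_j)\) form an exceptional sequence in \(\cT^\op\), whose first \(j\) terms again generate \(\cA_j\).
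If \(E\to W\) is a clone over \(\cA_j\) with \(W\in\cA_j\), the same lemma shows that \(W\to\cofib(E\to W)\) is a clone over \(\cA_j^\op\) in \(\cT^\op\).
\end{proof}

\subsection{Uniqueness}
We use the standard gluing construction; compare \cite{KL15} for dg categories.

\begin{construction}
For an exact functor \(H\colon\cK\to\cA\), let \(\Gl(H)\) be the stable category of triples \((K,A,HK\to A)\).
It is generated by the copies \(\{(0,A)\}\) of \(\cA\) and \(\{(K,0)\}\) of \(\cK\).
We have \(\map((0,A),(K,0))=0\) and \(\map((K,HK,\id),(0,A))=0\).
\end{construction}

\begin{lemma}\label{lem:gluing}
Let \(F\colon\cA\to\cT\) and \(F'\colon\cK\to\cT\) be fully faithful exact functors with \(\map(F\cA,F'\cK)=0\).
Let \(\eta\colon F'\to FH\) induce equivalences \(\map(FHK,FA)\to\map(F'K,FA)\).
Then
\[
(K,A,HK\to A)\longmapsto\cofib(F'K\to FHK\to FA)
\]
is a fully faithful exact functor \(\Gl(H)\to\cT\) extending \(F\).
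\end{lemma}

\begin{proof}
The functor is fully faithful on \(\cA\) and on \(\cK\), and preserves the two vanishing statements above.
The cofiber sequence \((0,HK)\to(K,HK,\id)\to(K,0)\) settles the remaining pairs of generators.
\end{proof}

In particular, let \(\cA\subseteq\cB\) be finite directed, let \(L\) be left adjoint to the inclusion, and put \(\cA^\perp=\{B:\map(\cA,B)=0\}\).
The unit of \(L\) then yields an equivalence
\begin{equation}\label{eq:gluing}
\Gl(L|_{\cA^\perp})\simeq\cB
\end{equation}
which is the identity on \(\cA\).

\begin{lemma}\label{lem:extension}
Let \(\cA\subseteq\cB\) be finite directed and let \(\cT\) be generic.
Every fully faithful exact functor \(F\colon\cA\to\cT\) extends to a fully faithful exact functor \(\cB\to\cT\).
\end{lemma}

\begin{proof}
The category \(\cA^\perp\) need not be directed, so we first enlarge \(\cB\).
By \eqref{eq:gluing} it embeds in \(\Gl(L\colon\cB\to\cA)\).
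The latter is finite directed, with an exceptional sequence consisting of one for \(\cA\) followed by one for \(\cB\).
By induction we may thus assume that \(\cB\) is generated by \(\cA\) and one exceptional object \(E\in\cA^\perp\).
Then \(\cA^\perp\) is the category of finite spectra, with generator \(E\).
Choose a clone \(E'\to FLE\) over the image of \(F\), and apply Lemma~\ref{lem:gluing} with \(F'=(-)\otimes E'\).
\end{proof}

\begin{theorem}\label{thm:unique}
Any two generic categories are equivalent.
Every generic category is equivalent to its opposite.
\end{theorem}

\begin{proof}
Let \((\cA_n)\) and \((\cA'_n)\) be exhausting chains of finite directed subcategories of generic categories \(\cT\) and \(\cT'\), starting with zero.
A fully faithful exact functor from a finite directed category to \(\cT\) or \(\cT'\) lands in a term of the chain.
Applying Lemma~\ref{lem:extension} alternately, we obtain functors
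\[
\cA_{n_1}\to\cA'_{m_1}\to\cA_{n_2}\to\cA'_{m_2}\to\cdots
\]
with strictly increasing \(n_i\) and \(m_i\), such that each composite of two consecutive functors is the inclusion.
The colimit is both \(\cT\) and \(\cT'\).
The second claim follows from Proposition~\ref{prop:opposite}.
\end{proof}

\section{Derived self-duality of simplicial abelian groups}\label{sec:abelian}

Until Section~\ref{sec:classification} we fix a nonconstant, degreewise finite simplicial abelian group \(G\).

\subsection{The category of characters}
The character groups \(X^m=\Hom(G_m,\bC^\times)\) form a cosimplicial abelian group, which we write additively.
Let \(\int X\) be its category of elements.
An object of \emph{degree} \(m\) is an element \(x\in X^m\), and a morphism \(x\to x'\) is a map \(\phi\) in \(\Delta\) with \(\phi_*x=x'\).

\begin{lemma}\label{lem:characters}
For every \(k_G\)-algebra \(R\) we have \(\Mod(\Delta G;R)\simeq\Mod(\int X;R)\), and likewise for the opposite categories.
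\end{lemma}

\begin{proof}
The characters \(x\in X^m\) give orthogonal idempotents \(e_x\in k_G[G_m]\) which form a basis and have sum \(1\).
From \(g\circ\phi=\phi\circ\phi^*(g)\) we see that \(e_{x'}\phi e_x\) equals \(\phi e_x\) if \(\phi_*x=x'\), and vanishes otherwise.
So splitting these idempotents in \(k_G[\Delta G]\) gives the linearization of \(\int X\).
\end{proof}

\begin{construction}
An \emph{interval} is a finite linear order with distinct endpoints \(\bot<\top\), and maps of intervals are monotone and preserve both endpoints.
We identify \(\Delta^\op\) with the category of intervals by sending \([m]\) to \(\{0,\dots,m+1\}\), and \(\phi\) to the map \(\gamma\) with
\begin{equation}\label{eq:gaps}
\gamma(r)\leq v\iff r\leq\phi(v).
\end{equation}
Thus the vertex \(v\in[m]\) sits between the points \(v\) and \(v+1\).

Let \((C^\bullet,d)\) be the character dual of the Moore complex of \(G\).
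Dualizing the inverse of normalization \cite[Section~8.4]{Wei94}, we identify \(x\in X^m\) with a family of \emph{labels} \(x_S\in C^{|S|}\), indexed by the sets \(S\) of inner points of the interval.
A map of intervals acts by
\begin{equation}\label{eq:labels}
(\gamma^*x)_S=
\begin{cases}
x_{\gamma(S)}&\text{if \(\gamma\) maps \(S\) injectively to inner points},\\
d\,x_{\gamma(S')}&\text{if \(\gamma(\max S)=\top\) and \(\gamma\) maps \(S'=S\setminus\{\max S\}\)}\\
&\text{injectively to inner points},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
This depends only on the multiset \(\gamma(S)\).
We write \(\Lab(x',x)\) for the set of \emph{label-preserving} maps \(\gamma\) from the interval of \(x'\) to that of \(x\), meaning \(\gamma^*x=x'\).
These are the morphisms \(x\to x'\) in \(\int X\); note the reversal of direction.
\end{construction}

The category \(\int X\) has \(|G_0|\) components, one for each value of \(x_\varnothing\in X^0\).
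We fix a component \(\cC\).
Its object \(*\) of degree zero is terminal.
Let \(\cT=\St(\cC)\), and let \(\cT_n\) be generated by the \(h_x\) with \(\deg x\leq n\).
The exceptional objects below are the standard objects of a Reedy category, as in \cite{DS24}.

\begin{proposition}\label{prop:directed}
The category \(\cT\) is directed, and each \(\cT_n\) is finite directed.
\end{proposition}

\begin{proof}
The morphism sets of \(\cC\) are finite, and so is the set of objects of each degree.
Let \(\deg x=m\).
For \(V\subsetneq[m]\), the morphisms to \(x\) whose underlying map in \(\Delta\) has image in \(V\) form a subpresheaf of \(\cC(-,x)\).
Since cofaces are split monomorphisms, it is either empty or represented by an object of degree \(|V|-1\).
These subpresheaves are closed under intersection, so their union \(\partial_x\) is their homotopy colimit and \(\bS[\partial_x]\in\cT_{m-1}\).
The object \(\cofib(\bS[\partial_x]\to h_x)\) has value \(\bS\) at \(x\) and vanishes at all other objects of degree at most \(m\).
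Ordered by degree, these objects form an exceptional sequence, and those with \(m\leq n\) generate \(\cT_n\).
\end{proof}

\subsection{Resolving finite diagrams}
Fix \(n\), a finite poset \(J\) and a functor \(y\colon J\to\cC\).
We write \(f_{ij}\colon y_i\to y_j\) for its structure maps, and also for the underlying maps \(V_i\to V_j\), where \(V_i=[\deg y_i]\).
Our aim is to replace \(y\) by a fully faithful diagram which \(\cT_n\) cannot distinguish from it.

\begin{construction}
Let \(\Omega\) be the set of pairs \(a=(s,j)\), where \(s\subseteq J\) is a nonempty chain and \(\max s\leq j\).
Choose a linear extension \(\prec\) of \(J\).
Choose also a linear order \(\prec\) on \(\Omega\) such that \((s,j)\preceq(s',j')\) whenever \(j\prec j'\), or \(j=j'\) and \(s'\subseteq s\).
The category \(\cZ\) has object set \(\Omega\).
If \(s'\subseteq s\) and \(j\preceq j'\), then
\[
\cZ((s,j),(s',j'))=\{g\in\cC(y_j,y_{j'}):gf_{ij}=f_{ij'}\text{ for all }i\in s'\},
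\]
and otherwise this set is empty.
Composition is that of \(\cC\).
From now on \(a=(s,j)\) and \(a'=(s',j')\).
\end{construction}

\begin{proposition}\label{prop:realization}
There is a functor \(Z\colon\cZ\to\cT\), together with a natural transformation \(Z(s,j)\to h_{y_j}\), such that
\begin{enumerate}
\item[\textup{(Z1)}] \(\bS[\cZ(a,a')]\to\map(Za,Za')\) is an equivalence for all \(a,a'\);
\item[\textup{(Z2)}] \(\map(\cT_n,Za)=0\);
\item[\textup{(Z3)}] \(\map(h_{y_j},T)\to\map(Z(s,j),T)\) is an equivalence for all \(T\in\cT_n\).
\end{enumerate}
\end{proposition}

We prove this in Sections~\ref{sec:dummy}--\ref{sec:words}, and first draw the consequences.
Let \(S_j\) be the poset of nonempty chains in \(J_{\leq j}\), ordered by inclusion, and put
\[
E_j=\colim_{s\in S_j^\op}Z(s,j).
\]
The maps \(f_{jj'}\) make this a functor on \(J\).
Since \(S_j\) is contractible, we obtain natural maps \(E_j\to h_{y_j}\) which again satisfy (Z2) and (Z3).

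\begin{lemma}\label{lem:poset}
The map \(\bS[J(j,j')]\to\map(E_j,E_{j'})\) is an equivalence.
\end{lemma}

\begin{proof}
If \(j\succ j'\), both sides vanish by (Z1).
Let \(j\preceq j'\).
For \(g\in\cC(y_j,y_{j'})\), the set
\[
U_g=\{i:i\leq j,\ i\leq j',\ gf_{ij}=f_{ij'}\}
\]
is downward closed in \(J_{\leq j}\).
By (Z1) we have \(\map(E_j,E_{j'})=\bigoplus_g\lim_{s\in S_j}F_g(s)\), where \(F_g(s)\) is \(\bS[-]\) applied to the nerve of the poset of nonempty subsets of \(s\cap U_g\).
So \(F_g\) is constant at \(\bS\) on the chains meeting \(U_g\), and zero on the others.

If \(j\notin U_g\), the other chains are the chains in a poset with greatest element \(j\), and the limit vanishes by Lemma~\ref{lem:cubes}(1).
We have \(j\in U_g\) precisely when \(j\leq j'\) and \(g=f_{jj'}\).
Then \(F_g\) is constant, and its limit is \(F_g(\{j\})=\bS\), generated by the structure map.
\end{proof}

\begin{theorem}\label{thm:generic}
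The category \(\St(\cC)\) is generic.
\end{theorem}

\begin{proof}
Let \(W\in\cT_n\).
Clones are stable under shifts, so by Lemma~\ref{lem:presentation} we may assume \(W=\cofib(\colim_{J_0}h_{y_j}\to h_*)\).
Let \(J\) be \(J_0\) with a greatest element \(t\) adjoined, let \(y_t=*\), and put
\[
E=\cofib\Bigl(\colim_{j\in J_0}E_j\to E_t\Bigr).
\]
Lemma~\ref{lem:poset} gives \(\map(E_t,E)=\bS\).
For \(i\in J_0\) it gives \(\map(E_i,E)=0\), because the elements of \(J_0\) above \(i\) form a contractible poset.
Hence \(\map(E,E)\simeq\map(E_t,E)\) and \(E\) is exceptional.
By (Z2) and (Z3), the induced map \(E\to W\) is a clone over \(\cT_n\).
\end{proof}

\subsection{Dummy points}\label{sec:dummy}
We build \(Z(s,j)\) by inserting into \(y_j\) additional points which record the images of the \(V_i\) for \(i\in s\).

\begin{construction}\label{cons:blocks}
A \emph{mark} of a chain \(s\) is a pair \(b=(i,u)\) with \(i\in s\) and \(u\in V_i\).
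We call \(i\) its \emph{level}.
Marks of the same level are ordered as in \(V_i\).
For \(i<i'\) we put \((i,u)<(i',u')\) if \(f_{ii'}(u)\leq u'\), and \((i',u')<(i,u)\) otherwise.
This is the linear order obtained by reading the forest \((V_i)_{i\in s}\) from left to right, each node after its descendants.
It is compatible with subchains, and \((i,u)\mapsto f_{ij}(u)\) is monotone.

For each \(a=(s,j)\) and each mark \(b\) of \(s\) we will choose a nonempty finite linear order \(B_a(b)\), the \emph{block} of \(b\).
We require \(B_{a'}(b)\subseteq B_a(b)\) if \(a\prec a'\) and both are defined.
Start with the interval of \(y_j\), whose points, including the endpoints, we call \emph{real}.
Insert the blocks in the order of their marks, placing the block of \((i,u)\) at the vertex \(f_{ij}(u)\).
The new points are \emph{dummy} points, and they have the level of their mark.

Sets of real points keep their labels, and sets containing points of both kinds get the label zero.
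Nonempty sets of dummy points will be labelled by cocycles which do not depend on \(a\).
This defines an object \(x_a\in\cC\).
\end{construction}

By \eqref{eq:gaps}, a morphism \(g\colon y_j\to y_{j'}\) satisfies \(gf_{ij}(u)=f_{ij'}(u)\) if and only if its map on real points keeps each point on the same side of the block of \((i,u)\).
Hence each \(g\in\cZ(a,a')\), together with the inclusions of blocks, defines a map of intervals from \(x_{a'}\) to \(x_a\).
It preserves labels by \eqref{eq:labels}, since the dummy labels are cocycles.

\begin{construction}
Give each dummy point \(p\) of \(x_a\) a \emph{depth} \(\nu_a(p)>n\), increasing with \(a\).
For \(I=(I_p)\in\prod_p\square_{\nu_a(p)}\), let \(x_a(I)\) be obtained by replacing each \(p\) by the \emph{run} \(I_p\), with labels pulled back along the collapsing map.
Put
\[
Za=\colim_Ih_{x_a(I)}.
\]
A morphism \(a\to a'\) gives morphisms \(x_a(I)\to x_{a'}(I')\), where \(I'\) is the restriction of \(I\) to the dummy points of \(x_{a'}\).
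This is allowed because depths increase, and it is strictly compatible with composition.
So \(Z\) is a functor.
Forgetting the dummy points gives the transformation \(Z(s,j)\to h_{y_j}\).
\end{construction}

For every \(z\in\cC\) we have
\begin{equation}\label{eq:runs}
\Lab(z,x_a(I))=\coprod_{\gamma\in\Lab(z,x_a)}\ \prod_p\Mon(\gamma^{-1}(p),I_p).
\end{equation}
If \(\deg z\leq n\), then \(|\gamma^{-1}(p)|<\nu_a(p)\).
By Lemma~\ref{lem:cubes}(2), only the maps \(\gamma\) avoiding all dummy points contribute to the limit over \(I\).
This proves (Z3).
Since \(x_a\) embeds in each \(x_a(I)\), property (Z2) will follow if \(\Lab(x_a,z)\) is empty whenever \(\deg z\leq n\).
For (Z1) we have to compute
\begin{equation}\label{eq:mapping}
\map(Za,Za')=\lim_I\colim_{I'}\bS[\Lab(x_{a'}(I'),x_a(I))].
\end{equation}
As \(G\) is not constant, either \(C^e\neq0\) for some \(e\geq2\), or \(C^\bullet\) is concentrated in degrees at most one and \(C^1\neq0\).
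We treat the two cases in turn.

\subsection{The case of hypergraphs}
Suppose \(C^e\neq0\) for some \(e\geq2\).
Replacing an element by its coboundary if necessary, we find a nonzero cocycle \(c\in C^e\) with \(e\geq2\).

We choose blocks \(B(b)\) independent of \(a\), of pairwise distinct sizes greater than \(4e\), \(n+2\) and the number of points of every \(y_j\).
An \emph{arc} is a set of \(e\) cyclically consecutive points in one block.
Every other set of \(e\) dummy points is an \emph{edge}.
Edges get the label \(c\), and the remaining nonempty sets of dummy points get the label zero.
All dummy points of \(x_a\) have the same depth \(\nu_a>n\), strictly increasing in \(a\).

\begin{lemma}\label{lem:rigid}
Every \(\gamma\in\Lab(x_{a'},z)\) is injective on dummy points.
If \(z=x_a\), then \(s'\subseteq s\), and \(\gamma\) is the identity on blocks and sends real points to real points.
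\end{lemma}

\begin{proof}
Let \(p\neq q\) be dummy points.
One of the two arcs ending in \(q\) avoids \(p\) and becomes an edge when \(q\) is replaced by \(p\).
These two sets have different labels, so \(\gamma(p)\neq\gamma(q)\).

Now let \(z=x_a\).
By \eqref{eq:labels}, the image of an edge consists only of real points or only of dummy points.
Any two dummy points lie in overlapping edges, and there are too few real points to receive a block.
So dummy points go to dummy points, and arcs go to arcs.
Each dummy point lies in exactly \(e\) arcs, and blocks are the connected components for the arcs.
Hence each block maps onto a block, which must be itself because the sizes are distinct.
Being monotone, this bijection is the identity.

Finally, suppose a real point \(r\) went to a dummy point.
Complete \(\gamma(r)\) to an edge using points from a block of \(x_{a'}\).
These points and \(r\) would form a set with points of both kinds and label \(c\), which is impossible.
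\end{proof}

The first claim gives (Z2).
Apply the second to each embedding of \(x_{a'}\) in \(x_{a'}(I')\) given by a choice of one point per run.
We obtain
\[
\Lab(x_{a'}(I'),x_a(I))=\Lab(x_{a'},x_a)\times\prod_p\Mon(I'_p,I_p),
\]
where \(p\) ranges over the dummy points of \(x_{a'}\), and the set is empty unless \(s'\subseteq s\).
By Lemma~\ref{lem:cubes}(4), the spectrum \eqref{eq:mapping} is zero if \(a\succ a'\), and is \(\bS[\Lab(x_{a'},x_a)]=\bS[\cZ(a,a')]\) if \(a\preceq a'\).
This proves (Z1) in the first case.

\subsection{The case of words}\label{sec:words}
Suppose now that \(C^e=0\) for \(e\geq2\), and fix \(0\neq c\in C^1\).
An object of \(\cC\) is a word in the alphabet \(C^1\), where \(\bot\) carries the letter \(0\) and \(\top\) the letter \(dx_\varnothing\).
By \eqref{eq:labels}, label-preserving maps are the maps of intervals which preserve letters.
The alphabet may have only two letters, so we distinguish the levels by their scales.

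\begin{construction}
We treat the levels \(i\in J\) in the order \(\prec\).
Call a point \emph{\(i\)-low} if it is real or has level \(\prec i\).
Let \(\lambda_i\geq n+2\) bound the number of \(i\)-low points in every \(x_a(I)\), and choose
\begin{equation}\label{eq:mass}
m_i>|V_i|\,(4|\Omega|+1)+\lambda_i+1 .
\end{equation}
The blocks of level \(i\) are alternating words in \(0\) and \(c\), of lengths between \(m_i\) and \(m_i+4|\Omega|\).
We arrange that in \(x_a\) each dummy point has a different letter from both of its neighbors.
To do so, number \(\Omega\) from \(0\), and fix for each mark an alternating word of length \(m_i+4|\Omega|\).
For the element with number \(r\), remove \(2r\) or \(2r+1\) letters from each end, according to the letter required there.
The resulting blocks decrease with \(a\).

Points of level \(i\) in \(x_a\) get a depth \(\nu_{i,a}>\lambda_i\).
We choose these depths increasing in \(a\), and so large that for \(a\prec a'\) the number of points of \(x_a(I)\) which are real or of level \(\preceq i\) is less than \(\nu_{i,a'}\).
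\end{construction}

A map which preserves letters is injective on an alternating word.
Since \(m_i>n+2\), this gives (Z2).
It remains to evaluate \eqref{eq:mapping}.

\begin{lemma}
Property \textup{(Z1)} holds if \(a\succeq a'\).
\end{lemma}

\begin{proof}
Let \(a=a'\).
The words \(x_a(I')\) and \(x_a(I)\) have the same number of maximal constant segments, and a label-preserving map must send each segment to the corresponding one.
The runs are among these segments.
Therefore
\[
\Lab(x_a(I'),x_a(I))=\cZ(a,a)\times\prod_p\Mon(I'_p,I_p),
\]
and Lemma~\ref{lem:cubes}(4) applies.

Let \(a\succ a'\) and \(i=\max s'\).
Each point of \(x_a\) of level \(\succeq i\) has depth greater than the number of points of \(x_{a'}(I')\).
By \eqref{eq:runs} and Lemma~\ref{lem:cubes}(2), only maps into the \(i\)-low points of \(x_a(I)\) contribute to \eqref{eq:mapping}.
There are no such maps, because \(m_i>\lambda_i\).
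\end{proof}

\begin{lemma}
Property \textup{(Z1)} holds if \(a\prec a'\).
\end{lemma}

\begin{proof}
We remove the levels from the top down.
For a diagram of sets \(Y(I,I')\) write \(\|Y\|=\lim_I\colim_{I'}\bS[Y]\).
A map between subwords \emph{respects} a mark if it keeps each point on the same side of the block of that mark.

Let \(i\in J\), and assume that all levels \(\succ i\) of \(s'\) belong to \(s\).
Delete the points of level \(\succ i\) from \(x_{a'}(I')\) and \(x_a(I)\).
Let \(Y_i(I,I')\) be the set of label-preserving maps between the remaining words which respect all marks of \(s'\) of level \(\succ i\).
Define \(Y_i^-\) in the same way with \(\succeq\) in place of \(\succ\).
For the last \(i\), the spectrum \(\|Y_i\|\) is \eqref{eq:mapping}.
For the first \(i\), the diagram \(Y_i^-\) is constant at \(\cZ(a,a')\).
For every other \(i\), it is the diagram \(Y\) of the preceding level.

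If \(i\in s'\setminus s\), then \(Y_i\) is empty since \(m_i>\lambda_i\).
So is \(\cZ(a,a')\), and we are done.
Otherwise let \(Y'(I,I')\) be the set of restrictions of elements of \(Y_i(I,I')\) to the \(i\)-low points of their domain.
We show that there are natural maps
\[
Y_i\longrightarrow Y'\longleftarrow Y_i^-
\]
which become equivalences under \(\|-\|\).
They identify the elements defined by any \(g\in\cZ(a,a')\).
Hence the resulting equivalence is the map in (Z1), and the lemma follows by descending induction on \(i\).

\emph{Step 1: forgetting level \(i\) in the domain.}
Forget the runs \(I'_p\) of level \(i\) one at a time, from left to right, passing at each stage to the set of restrictions.
This set does not depend on the runs already forgotten, since a run can be shrunk to a point and a point can be repeated.
Consider the stage at which \(I'_p\) is forgotten, and fix the images of the other remaining points.
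Whether the earlier runs can be placed depends only on the smallest value taken on \(I'_p\).
So the possible maps on \(I'_p\) form the set \(\Mon(I'_p,U)\), where \(U\neq\varnothing\) is the set of admissible positions for a single point.
We have \(|U|<\nu_{i,a'}\) because \(a\prec a'\).
By Lemma~\ref{lem:cubes}(3), the colimit over \(I'_p\) is contractible.
Thus \(\|Y_i\|\simeq\|Y'\|\).

\emph{Step 2: avoiding level \(i\) in the codomain.}
Whether a map on \(i\)-low points belongs to \(Y'\) depends only on its composite with the collapse of the runs \(I_p\) of level \(i\).
Indeed, a monotone map to a nonempty run extends from a subset of its domain to any larger linear order.
So \(Y'\) decomposes as in \eqref{eq:runs}, with fibers of size at most \(\lambda_i<\nu_{i,a}\).
By Lemma~\ref{lem:cubes}(2) we get \(\|Y'\|\simeq\|Y''\|\), where \(Y''\subseteq Y'\) consists of the maps with values in \(i\)-low points.

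\emph{Step 3: \(Y''=Y_i^-\).}
This is clear if \(i\notin s'\), so let \(i\in s\cap s'\).
An element of \(Y_i^-\) extends to level \(i\) by the inclusions of blocks, with each run sent to a single point.
Conversely, let \(\gamma\in Y''\) and let \(r\) be an \(i\)-low point.
Suppose that \(t\) blocks of level \(i\) lie to the left of \(r\), and \(t_1\) to the left of \(\gamma(r)\).
The former contain an alternating subword of length at least \(t(m_i-1)\).
An extension of \(\gamma\) maps it injectively, and meets each run at most once on it.
Hence
\[
t(m_i-1)\leq t_1(m_i+4|\Omega|)+\lambda_i ,
\]
and \eqref{eq:mass} forces \(t\leq t_1\).
The same argument applies on the right.
Both words have \(|V_i|\) blocks of level \(i\), so \(t=t_1\) and \(\gamma\) respects all marks of level \(i\).
\end{proof}

This completes the proof of Proposition~\ref{prop:realization}, and with it that of Theorem~\ref{thm:generic}.

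\subsection{Classification}\label{sec:classification}
By Theorems~\ref{thm:generic} and~\ref{thm:unique}, a generic stable category exists and is unique up to equivalence.
We denote it by \(\cU\).

\begin{theorem}[Derived self-duality]\label{thm:derived}
Let \(G\) be a degreewise finite simplicial abelian group and \(R\) a \(k_G\)-algebra.
Then \(\D(\Delta G;R)\simeq\D(\Delta G^\op;R)\) if and only if \(G\) is not constant.
In that case both sides are equivalent to \(\Fun^{\mathrm{ex}}(\cU,\D(R))^{|G_0|}\).
\end{theorem}

\begin{proof}
Constant groups are excluded by Proposition~\ref{prop:derivedzero}.
Let \(G\) be nonconstant.
By Lemma~\ref{lem:characters}, the two derived categories are the products, over the \(|G_0|\) components \(\cC\) of \(\int X\), of \(\Fun(\cC^\op,\D(R))\) and \(\Fun(\cC,\D(R))\), respectively.
Theorems~\ref{thm:generic} and~\ref{thm:unique} give \(\St(\cC)\simeq\cU\simeq\St(\cC)^\op\).
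Now apply \eqref{eq:universal}.
\end{proof}

By Proposition~\ref{prop:trichotomy} and Theorem~\ref{thm:morita}, none of these groups is Morita self-dual.
So Theorem~\ref{thm:morita} does not extend to unbounded derived categories.

\begin{remark}\label{rem:infinite}
Nor does infinite dimension imply derived self-duality.
Given \(R\), choose infinite cardinals \(|R|\leq\kappa_1<\kappa_2<\cdots\) and abelian groups \(A_m\) with \(|A_m|=\kappa_m\).
Let \(G=\prod_{m\geq1}K(A_m,m)\), so that \(|G_m|=\kappa_m\) for \(m\geq1\).
For each perfect \(Y\) there is an \(m\) with \(|\Hom^*(Y,Y')|\leq\kappa_m\) for all perfect \(Y'\), as one checks on representables.
The opposite statement fails, since \(\Hom(h_m,h_0)=R[G_m]\) has cardinality \(\kappa_m\).
Hence \(\Perf(\Delta G;R)\) is not equivalent to \(\Perf(\Delta G;R^\op)^\op\), and \(\Delta G\) is not derived self-dual.
\end{remark}

\begin{thebibliography}{War26}
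\bibitem[Bon90]{Bon90} A.~I. Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. 34 (1990), 23--42.
\bibitem[Con83]{Con83} A. Connes, \emph{Cohomologie cyclique et foncteurs \(\mathrm{Ext}^n\)}, C. R. Acad. Sci. Paris 296 (1983), 953--958.
\bibitem[DK15]{DK15} T. Dyckerhoff and M. Kapranov, \emph{Crossed simplicial groups and structured surfaces}, arXiv:1403.5799.
\bibitem[DK85]{DK85} W.~G. Dwyer and D.~M. Kan, \emph{Normalizing the cyclic modules of Connes}, Comment. Math. Helv. 60 (1985), 582--600.
\bibitem[DP61]{DP61} A. Dold and D. Puppe, \emph{Homologie nicht-additiver Funktoren. Anwendungen}, Ann. Inst. Fourier 11 (1961), 201--312.
\bibitem[DS24]{DS24} G. Dalezios and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Linear Reedy categories, quasi-hereditary algebras and model structures}, arXiv:2409.06823.
\bibitem[Elm93]{Elm93} A.~D. Elmendorf, \emph{A simple formula for cyclic duality}, Proc. Amer. Math. Soc. 118 (1993), 709--711.
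\bibitem[FL91]{FL91} Z. Fiedorowicz and J.-L. Loday, \emph{Crossed simplicial groups and their associated homology}, Trans. Amer. Math. Soc. 326 (1991), 57--87.
\bibitem[Fra54]{Fra54} R. Fra\"iss\'e, \emph{Sur l'extension aux relations de quelques propri\'et\'es des ordres}, Ann. Sci. \'Ecole Norm. Sup. 71 (1954), 363--388.
\bibitem[Get26]{Get26} E. Getzler, \emph{The Dold--Kan theorem for paracyclic modules}, arXiv:2602.08158.
\bibitem[Goo92]{Goo92} T.~G. Goodwillie, \emph{Calculus II: analytic functors}, \(K\)-Theory 5 (1992), 295--332.
\bibitem[GS14]{GS14} M. Groth and J. \v{S}\v{t}ov\'i\v{c}ek, \emph{Tilting theory via stable homotopy theory}, arXiv:1401.6451.
\bibitem[HA]{HA} J. Lurie, \emph{Higher Algebra}, 2017.
\bibitem[HS22]{HS22} N. Harman and A. Snowden, \emph{Ultrahomogeneous tensor spaces}, arXiv:2207.09626.
\bibitem[HTT]{HTT} J. Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.
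\bibitem[Kel94]{Kel94} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.
\bibitem[KK24]{KK24} H.~C. Kaya and A. Kaygun, \emph{A model categoric equivalence for crossed simplicial modules}, arXiv:2402.19291.
\bibitem[KL15]{KL15} A. Kuznetsov and V.~A. Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. 2015, 4536--4625.
\bibitem[Kra87]{Kra87} R. Krasauskas, \emph{Skew-simplicial groups}, Lithuanian Math. J. 27 (1987), 47--54.
\bibitem[Kub07]{Kub07} W. Kubi\'s, \emph{Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures}, arXiv:0711.1683.
\bibitem[Li26]{Li26} L. Li, \emph{Normalization graphs and Dold--Kan equivalences for generalized Reedy categories}, arXiv:2609.38992.
\bibitem[War26]{War26} F. Warg, \emph{Dold--Kan correspondences via Morita normalization}, arXiv:2610.28138.
\bibitem[Wei94]{Wei94} C.~A. Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.
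\end{thebibliography}

\end{document}
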